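\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Hac}{{\mathcal H}_{ac}}
\newcommand{\Hc}{{\mathcal H}_{c}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\yy}{\langle y\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Local smoothing identities and slowly decaying potentials]
{On the Local Smoothing Identities for Schr\"odinger Equations with Slowly Decaying Potentials}
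\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how fast a potential $V$ must decay for the Morawetz-type identities of Vega and Visciglia to hold. They hold if $V=o(|x|^{-1})$, and they hold up to an error $O(\kappa)$ if $|V|\le\kappa|x|^{-1}$. In dimension $n\ge6$ this error is optimal: we construct a potential $V=O(|x|^{-1})$ with absolutely continuous states that travel only a distance $O(t^{3/4})$ in time $t$. In every dimension $n\ge 2$ the identities fail if a factor $\log^2|x|$ is allowed. By contrast, the sharp lower bound for the local smoothing and the associated uniqueness criterion hold for every bounded potential that tends to zero, at any rate.
\end{abstract}

\maketitle

We consider the Cauchy problem
\begin{equation}\label{schr}
i\partial_tu+\Delta u-Vu=0,\qquad u(0)=f,\qquad (t,x)\in\R\times\R^n,\quad n\ge1,
\end{equation}
where $V$ is real and bounded. Thus $u=e^{-itH}f$ with $H=-\Delta+V$. We set
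\[
\E(f)=\big\||H|^{1/4}f\big\|_{L^2}^2,\qquad
K_f(R)=\int_{\R}\int_{B_R}|\nabla u|^2\,dx\,dt .
\]
For $V=0$ the quantity $\E(f)$ is $2\pi\|f\|^2_{\dot H^{1/2}}$ in the normalization of \cite{VV1}, and the local smoothing estimate of \cite{CS}, \cite{Sj}, \cite{V} reads $K_f(R)\le CR\,\E(f)$.

Given a real multiplier $\psi$, put
\[
M_\psi(t)=\im\int\bar u\,\nabla\psi\cdot\nabla u\,dx,\qquad
I_\psi(T)=\tfrac12\big(M_\psi(T)-M_\psi(-T)\big).
\]
These are defined for every Lipschitz $\psi$ and every $f\in H^1$. When $\psi$, $V$ and $f$ are regular, the virial identity gives
\[
I_\psi(T)=\int_{-T}^T\!\int\Big[\nabla\bar u\,D^2\psi\,\nabla u-\tfrac14|u|^2\Delta^2\psi-\tfrac12|u|^2\nabla V\cdot\nabla\psi\Big]dx\,dt .
\]
The main theorem of Vega and Visciglia \cite{VV1} states that
\begin{equation}\label{ident}
\lim_{T\to\infty}I_\psi(T)=\psi'(\infty)\,\E(f)
\end{equation}
if $V=0$, $f$ is a Schwartz function, and $\psi$ is smooth and radial with $\partial_r\psi\to\psi'(\infty)$. From it they derived
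\begin{equation}\label{AH}
\lim_{R\to\infty}\frac1R\int_\R\int_{B_R}|\partial_ru|^2\,dx\,dt=\E(f),
\end{equation}
and hence a lower bound and a uniqueness criterion:
\begin{equation}\label{lower}
\liminf_{R\to\infty}\frac{K_f(R)}R\ge\E(f),\qquad\quad
\liminf_{R\to\infty}\frac{K_f(R)}R=0\ \Longrightarrow\ f=0 .
\end{equation}

In \cite{VV2} they extended \eqref{ident} to potentials with $0\le V\le C(1+|x|)^{-1-\ep}$ and either $\partial_rV\le0$ or $|x|\partial_rV\to0$. They obtained \eqref{AH} and \eqref{lower} when moreover $\partial_rV\le0$ and $n\ge4$. Asymptotics of the type \eqref{AH} go back to the stationary theory of Agmon and Hörmander \cite{AH}.

It is natural to ask how much decay of $V$ is really needed. The answer is different for \eqref{ident} and for \eqref{lower}. The threshold for the former is $|x|^{-1}$, while the latter needs no rate at all.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2$, and $\iint$ for the integral over $\R_t\times\R^n_x$. We set $\xx=(1+|x|^2)^{1/2}$, $p=-i\nabla$ and $B_R=\{|x|<R\}$. The notation $V\to0$ refers to $|x|\to\infty$.

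The absolutely continuous and the continuous subspace of $H$ are $\Hac\subset\Hc$, and $P_{pp}$ is the projection onto $\Hc^\perp$. If $V\to0$, then $H$ is strictly positive on $\Hc$. For $f\in\Hac$ we denote by $m_f$ the density of its spectral measure. We call $f\in\Hac$ \emph{regular} if $m_f$ is bounded and has compact support in $(0,\infty)$. We set $K_f(R)=\infty$ if the distribution $\nabla u$ is not in $L^2(\R\times B_R)$.

A multiplier $\psi$ is \emph{admissible} if it is real and Lipschitz and $\partial_r\psi\to\psi'(\infty)\in\R$ as $|x|\to\infty$. It need not be radial.

\medskip
Our first result contains the main theorem of \cite{VV1}.

\begin{thm}\label{main}
Let $V=V_1+V_2$, where $V_1$ and $V_2$ are real and bounded, $V_2\in C^1$, and
\[
\kappa:=\limsup_{|x|\to\infty}|x||V_1(x)|<\infty,\qquad V_2\to0,\qquad x\cdot\nabla V_2\to0 .
\]
Let $\psi$ be admissible and $f\in H^1\cap\Hac$. Then
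\begin{equation}\label{defect}
\limsup_{T\to\infty}\big|I_\psi(T)-\psi'(\infty)\E(f)\big|\le2\kappa\,\|\nabla\psi\|_{L^\infty}\|f\|^2 .
\end{equation}
If $\kappa=0$, then \eqref{ident} holds for every $f\in H^1\cap\Hc$.
\end{thm}

\begin{remark}
The case $\kappa=0$ rests on the fact that $p-x/2t$ tends to zero along scattering states. This is due to Enss \cite{E} and is also used in \cite{VV2}, so that case should be regarded as a consequence of Enss's work. What we add is the bound for $\kappa>0$ and, above all, the fact that the error in \eqref{defect} is really present.
\end{remark}

\begin{thm}\label{sharp}
Let $\psi=\xx$.
\begin{enumerate}
\item If $n\ge6$, there are $V\in C^\infty$ with $|V|\le C\xx^{-1}$ and a nonzero $f\in H^2\cap\Hac$ such that
\begin{equation}\label{fail}
\limsup_{T\to\infty}\frac1T\int_0^TI_\psi(t)\,dt\le\frac34\,\E(f).
\end{equation}
Moreover $K_f(R)/R\to\infty$ as $R\to\infty$, and
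\begin{equation}\label{slow}
\lim_{L\to\infty}\limsup_{t\to+\infty}\big\|\one_{|x|>Lt^{3/4}}\,u(t)\big\|=0 .
\end{equation}
\item If $n\ge2$, then \eqref{fail} holds for some $V\in C^\infty$ with $|V|\le C\xx^{-1}\log^2(2+|x|)$ and some nonzero $f\in H^2\cap\Hac$.
\end{enumerate}
\end{thm}

\begin{remark}
Under the scaling $V\mapsto\la^2V(\la\,\cdot)$, both $\kappa$ and the error in \eqref{ident} for normalized $f$ are multiplied by $\la$. So for $n\ge6$ and every $\kappa>0$ the bound \eqref{defect} is optimal up to a constant. In particular $o(|x|^{-1})$ cannot be replaced by $\kappa|x|^{-1}$, however small $\kappa$ is. For $2\le n\le5$ a logarithmic gap remains, and we do not know whether \eqref{ident} can fail on $\Hc$ when $V=O(|x|^{-1})$.
\end{remark}

\begin{remark}
Both examples use the resonant oscillations of von Neumann and Wigner \cite{NW}. Ionescu and Jerison \cite{IJ} concentrated such oscillations near a line to produce an embedded eigenvalue. Extra scattering channels created by transversal trapping were found by Yafaev \cite{Y}.

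On the half-line, Kiselev \cite{K} showed that $O(x^{-1})$ is the threshold for singular continuous spectrum. For $V=o(|x|^{-1})$, Damanik and Zhao \cite{DZ} proved ballistic transport of absolutely continuous states on the lattice. Slow absolutely continuous states are known in other models \cite{BS}. Becker and Yang \cite{BY} recently obtained pure point spectrum for potentials that are small in a weighted $L^2$ norm. We know of no earlier example of \eqref{slow} with $V=O(|x|^{-1})$.
\end{remark}

Although \eqref{ident} fails beyond the threshold, a second family of identities survives for all decaying potentials. Put $\omega=x/\xx$.

\begin{thm}\label{flux}
Assume only that $V\to0$, and let $f$ be regular. Let $\phi\in C^\infty([0,\infty))$ be real and supported in $[0,1)$, and put $\phi_R=\phi(\xx/R)$. Then $K_f(R)<\infty$ and, as $R\to\infty$,
\begin{multline*}
\frac1R\iint\phi_R|\nabla u|^2=\E(f)\int_0^1\phi\\
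+\frac1{2R}\iint\phi_R\big|\nabla u-i\sgn(t)\,\omega H^{1/2}u\big|^2+o\Big(1+\frac{K_f(R)}R\Big).
\end{multline*}
\end{thm}

This has two consequences.

\begin{cor}\label{unique}
Let $n\ge1$ and $f\in L^2$. If $V\to0$, then both statements in \eqref{lower} hold. If $V$ is merely bounded and $f\ne0$, then
\begin{equation}\label{univ}
\liminf_{R\to\infty}R^{-\frac2{n+1}}K_f(R)>0 .
\end{equation}
\end{cor}

\begin{cor}\label{radial}
Let $V$ be radial with $V\to0$. Then \eqref{AH} holds for $f$ in a dense subset of $\Hac$. Moreover, for every admissible $\psi$ and every $f\in H^1\cap\Hac$,
\begin{equation}\label{cesaro}
\lim_{T\to\infty}\frac1T\int_0^T\big|I_\psi(t)-\psi'(\infty)\E(f)\big|\,dt=0 .
\end{equation}
\end{cor}

\begin{remark}
The constant in \eqref{lower} is optimal, since it is attained for $V=0$. For $n=1$, \eqref{univ} is the uniqueness criterion for every bounded potential. For $n\ge2$ we do not know whether the exponent in \eqref{univ} is optimal. Corollary \ref{radial} shows that the potentials in Theorem \ref{sharp} cannot be radial.
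\end{remark}

Theorems \ref{main}, \ref{sharp} and \ref{flux} are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}, and the corollaries in Section \ref{s4}. We shall often use two facts. The norms $\|u(t)\|_{H^1}$ are bounded by $C\|f\|_{H^1}$, and for bounded Lipschitz $\psi$
\begin{equation}\label{mass}
\frac d{dt}\int\psi|u|^2\,dx=2M_\psi(t).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s1}

We need two lemmas. The first is a quantitative form of Enss's estimate.

\begin{lem}\label{pc}
Let $V$ be as in Theorem \ref{main}. Let $g\in C_0^\infty$, $v=e^{-itH}g$ and $d(t)=\|(p-\frac x{2t})v(t)\|$. Then, with $C$ depending only on $V$,
\[
\limsup_{t\to+\infty}\Big(d(t)^2+\int V|v(t)|^2\Big)\le\kappa^2\|g\|^2+C\|P_{pp}g\|^2 .
\]
\end{lem}

\begin{proof}
Let $q(t)$ be the quantity in brackets. The pseudoconformal law \cite[Chapter 7]{C} is
\[
(t^2q)'=t\int(2V+x\cdot\nabla V_2)|v|^2-t\int V_1\dv(x|v|^2).
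\]
In this form it extends to rough $V_1$ by mollification. We have
\[
\dv(x|v|^2)=n|v|^2+2\re\Big(\bar v\,x\cdot\big(\nabla-\tfrac{ix}{2t}\big)v\Big).
\]
So the last integral is bounded in modulus by $n\int|V_1||v|^2+\||x|V_1v\|^2+d^2$. Therefore
\[
(tq)'=t^{-1}(t^2q)'-q\le\kappa^2\|g\|^2+\int W|v|^2,
\]
where $W=3|V|+n|V_1|+|x\cdot\nabla V_2|+(|x|^2V_1^2-\kappa^2)_+$ is bounded and tends to zero. By the RAGE theorem \cite[Theorem XI.115]{RS}, the time average of $\|W^{1/2}e^{-itH}(1-P_{pp})g\|^2$ tends to zero. We conclude by integrating over $[1,t]$ and dividing by $t$.
\end{proof}

\begin{lem}\label{free}
If $v\in H^1$, $xv\in L^2$ and $t>0$, then
\[
\Big|\int\frac{|x|}{2t}|v|^2-\langle v,|p|v\rangle\Big|\le\|v\|\,\Big\|\Big(p-\frac x{2t}\Big)v\Big\|.
\]
\end{lem}

\begin{proof}
For $\tau\ge t$ put $w(\tau)=e^{i(\tau-t)\Delta}v$ and $F(\tau)=\int\frac{|x|}{2\tau}|w|^2$. Then
\[
F'(\tau)=\frac1\tau\re\Big\langle\frac x{|x|}w,\Big(p-\frac x{2\tau}\Big)w\Big\rangle ,
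\]
and $\tau\|(p-\frac x{2\tau})w\|$ is constant. Hence $\int_t^\infty|F'|$ is at most the right side of the claimed inequality. By the asymptotics of free waves, the distribution of $x/2\tau$ in the state $w(\tau)$ converges to that of $p$. Its second moments are bounded, so $F(\tau)\to\langle v,|p|v\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\bar u(-t)$ also solves the equation, it suffices to study $M_\psi(t)$ as $t\to+\infty$. For $0<\delta<1$ choose $g\in C_0^\infty$ with $\|f-g\|_{H^1}\le\delta$, and let $v,d$ be as in Lemma \ref{pc}. Then $\|u(t)-v(t)\|_{H^1}\le C\delta$ and $\|P_{pp}g\|\le\delta$.

We claim that $u(t)\rightharpoonup0$. If $f\in\Hac$, this is the Riemann--Lebesgue lemma. Suppose instead that $\kappa=0$, $f\in\Hc$, and $u(t_j)\rightharpoonup u_*$ in $H^1$ with $t_j\to\infty$. Along a subsequence, $v(t_j)\rightharpoonup v_*$ with $\|u_*-v_*\|_{H^1}\le C\delta$. Then $(p-x/2t_j)v(t_j)\to pv_*$ in the sense of distributions, and $\int V|v(t_j)|^2\to\int V|v_*|^2$. So Lemma \ref{pc} gives $\int(|\nabla v_*|^2+V|v_*|^2)\le C\delta^2$. Letting $\delta\to0$, we see that $u_*$ has nonpositive energy. Since $u_*\in\Hc$, it vanishes, and the claim follows.

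Hence $\limsup|\int V|v|^2|\le C\delta^2$, and Lemma \ref{pc} yields $\limsup d\le\kappa\|f\|+C\delta$. Next,
\[
\Big|\re\langle v\nabla\psi,pv\rangle-\int\partial_r\psi\,\frac{|x|}{2t}|v|^2\Big|\le\|\nabla\psi\|_{L^\infty}\|g\|\,d .
\]
Here $\partial_r\psi$ may be replaced by $\psi'(\infty)$ at the cost of $o(1)$. Indeed $|x||\partial_r\psi-\psi'(\infty)|\le\ep|x|+C_\ep$, and $\int\frac{|x|}{2t}|v|^2$ is bounded by Lemma \ref{free}. We apply that lemma once more, replace $v$ by $u$, and let $\delta\to0$. This gives
\[
\limsup_{t\to+\infty}\big|M_\psi(t)-\psi'(\infty)\langle u,|p|u\rangle\big|\le2\kappa\|\nabla\psi\|_{L^\infty}\|f\|^2 .
\]

Finally, choose $F\in C_c(\R)$ with $||\la|^{1/2}-F(\la)|\le\ep(1+|\la|)$. The operator $F(H)-F(-\Delta)$ is compact, and $u(t)\rightharpoonup0$ is bounded in $H^1$. Since $\ep$ is arbitrary, $\langle u,|p|u\rangle\to\E(f)$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s2}

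We first show that it is enough to find a slow state.

\begin{lem}\label{red}
Let $V\to0$ and let $f\in\Hac$ have spectral support in $[1,2]$. If $\|\one_{|x|>t/10}\,u(t)\|\to0$ as $t\to+\infty$, then \eqref{fail} holds for $\psi=\xx$.
\end{lem}

\begin{proof}
As $t\to\pm\infty$ we have $\|\nabla u(t)\|^2\to\langle f,Hf\rangle\le2\|f\|^2$. Hence $\limsup|M_\psi(-t)|\le\sqrt2\|f\|^2$.

Put $\psi_T=\min(\psi,1+T/10)$. The gradients of $\psi$ and $\psi_T$ agree on $B_{T/10}$, so $M_\psi-M_{\psi_T}\to0$ uniformly on $[0,T]$. By \eqref{mass}, $\frac1T\int_0^TM_\psi\le\frac1{20}\|f\|^2+o(1)$. It remains to note that $\frac12(\frac1{20}+\sqrt2)<\frac34$ and $\|f\|^2\le\E(f)$.
\end{proof}

Both constructions use the following computation. Let $s$ be one of the coordinates, let $k\in[1,\sqrt2]$, let $a>0$ be a smooth function, and put $\mu=-4k\,\partial_sa/a$. For a function $G$ independent of $s$ and any function $b$, set
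\[
\W[G,b]=aG\cos ks+b\sin ks+\frac{\mu}{16k^2}\big(b\cos3ks-aG\sin3ks\big).
\]
The last term cancels the third harmonics produced by $\mu\sin2ks$, and one finds
\begin{multline}\label{two}
(-\Delta+\mu\sin2ks-k^2)\W[G,b]\\
=-\Big(\Delta(aG)+\frac{2k}a\,\partial_s(ab)\Big)\cos ks-(\Delta b)\sin ks+r,
\end{multline}
where
\[
|r|\le C\sum_{c\in\{aG,\,b\}}\big(|\Delta(\mu c)|+|\partial_s(\mu c)|+\mu^2|c|\big).
\]
If $G$ and $b$ depend on $t$, the same formulas hold with $\Delta$ replaced throughout by $\Delta+i\partial_t$.

\begin{proof}[Proof of part (2)]
Write $x=(s,y)\in\R\times\R^{n-1}$. Take $k=1$ and
\[
\ep(y)=\frac{\log^2(2+|y|^2)}{\yy},\qquad a=\frac{\ep^{1/2}}{1+\ep^2s^2},\qquad
V=\mu\sin2s=\frac{8\ep^2s\sin2s}{1+\ep^2s^2}.
\]
Since $|V|\le\min(4\ep,8/|s|)$, the potential has the required decay.

Let $w_0\ne0$ be a Schwartz function of $y$ whose frequencies lie in $\frac1{100}<|p_y|<\frac1{50}$. Put
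\[
w=e^{it\Delta_y}w_0,\qquad b=-\frac{sa}{2\ep}\,\nabla\ep\cdot\nabla w,\qquad U(t)=e^{-it}\W[w,b].
\]
We have $\ep^{-1}\nabla\ep\;\partial_s(sa^2)=\nabla_y(a^2)$, and therefore
\[
(\Delta+i\partial_t)(aw)+\frac2a\,\partial_s(ab)=w\Delta a .
\]

To estimate the remaining terms in \eqref{two}, we use $(\Delta+i\partial_t)(Fw)=w\Delta F+2\nabla_yF\cdot\nabla w$, and the same formula for the derivatives of $w$. We have $\|a\|_{L^2_s}\le C$, $\|sa\|_{L^2_s}\le C/\ep$ and $|\mu|\le4\ep$. Each derivative of these coefficients in $s$ gains a factor $\ep$, and each derivative in $y$ gains a factor $\yy^{-1}$. Hence
\[
\|(H-i\partial_t)U\|_{L^2_s}\le C\Big(\ep^2+\frac1{\ep\yy^2}\Big)\sum_{m\le2}|\nabla^mw| .
\]
By nonstationary phase, $w$ and its derivatives are $O(t^{-\infty})$ in $L^2$ outside the region $t/100\le|y|\le t/20$. Thus $\|(H-i\partial_t)U(t)\|\le Ct^{-1}(\log t)^{-2}$ for $t\ge2$. This is integrable, so $f=\lim_{t\to+\infty}e^{itH}U(t)$ exists.

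As $t\to+\infty$ we have $\|U(t)-e^{-it}aw\cos s\|\to0$ and $\|U(t)\|^2\to\frac\pi4\|w_0\|^2$. So $w_0\mapsto f$ is a multiple of an isometry, and it intertwines $1-\Delta_y$ with $H$. Consequently $f$ is nonzero and absolutely continuous, with spectral support in $[1,2]$. Since $t\ep\to\infty$ on the region above, $U(t)$ concentrates on $|s|,|y|\le t/20$. Lemma \ref{red} now applies.
\end{proof}

For part (1) we write a multiplication operator as a matrix on a binary tree. We then realize each vertex by a mode trapped in a thin tube, and each edge by a weak coupling at the crossing of two tubes.

For a finite binary word $\al$, let $|\al|$ be its length and $\al|m$ its initial segment of length $m$. We write $\al\sim\be$ if one of the two words is a child of the other, that is, extends it by one digit.

\begin{lem}\label{tree}
Let $A$ be multiplication by $\la$ on $L^2(1,2)$. There are a set $\mathcal T$ of binary words, closed under taking initial segments, and an orthonormal basis $(e_\al)_{\al\in\mathcal T}$ such that
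\[
Ae_\al=E_\al e_\al+\sum_{\be\sim\al}h_{\al\be}e_\be,\qquad E_\al\in[1,2],\quad h_{\al\be}=h_{\be\al}>0 .
\]
Moreover $h_{\al\be}$ and $|E_\al-E_\be|$ are at most $2^{-|\al|}$ whenever $\be$ is a child of $\al$.
\end{lem}

\begin{proof}
Let $D_\al\subset[1,2]$ be the closed dyadic interval coded by $\al$. We construct subspaces $\mathcal K_\al$ and unit vectors $e_\al\in\mathcal K_\al$ such that the compression $A_\al$ of $A$ to $\mathcal K_\al$ has spectrum in $D_\al$. We start with $\mathcal K_\emptyset=L^2(1,2)$ and $e_\emptyset=1$.

The compression of $A_\al$ to $\mathcal K_\al\ominus e_\al$ also has spectrum in $D_\al$. Split this space into two spectral subspaces $\mathcal K_{\al0}$, $\mathcal K_{\al1}$ at the midpoint of $D_\al$. Then write
\[
A_\al e_\al=E_\al e_\al+h_{\al,\al0}\,e_{\al0}+h_{\al,\al1}\,e_{\al1}
\]
with unit vectors $e_\be\in\mathcal K_\be$ and $h_{\al\be}\ge0$. If $h_{\al\be}=0$, discard $\be$ and its descendants. Clearly $E_\al\in D_\al$ and $h_{\al\be}\le\|A_\al-E_\al\|\le2^{-|\al|}$.

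By induction, $Av=A_\be v+h_{\al\be}\langle e_\be,v\rangle e_\al$ for every $v\in\mathcal K_\be$, where $\al$ is the parent of $\be$. Taking $v=e_\be$ gives the stated formula. The $e_\al$ are orthonormal. Their span is invariant under $A$ and contains $1$, so it is dense.
\end{proof}

\begin{proof}[Proof of part (1)]
\emph{Step 1: the tubes.} Put
\[
R_j=2^{3j/4},\qquad \ell_j=\tfrac1{10}\,2^{11j/20}.
\]
The \emph{label} of a word $\gamma$ of length $m\ge1$ is the sequence of digits $(\gamma_m,\gamma_{m-5},\gamma_{m-10},\dots)$. For given $m$ there are at most $2\cdot2^{m/5}$ labels, and $2\cdot2^{m/5}\ell_m=R_m/5<R_m-R_{m-1}$. So we can assign to the labels pairwise disjoint open subintervals of $(R_{m-1},R_m)$ of length $\ell_m$. Let $\Lambda_\gamma$ be the interval assigned to the label of $\gamma$.

By translating and dilating two fixed functions, choose real $g_\gamma,\chi_\gamma\in C_0^\infty(\Lambda_\gamma)$ with $\int g_\gamma^2=1$, $0\le\chi_\gamma\le1$, and $\chi_\gamma=1$ on the support of $g_\gamma$.

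We index the coordinates of $\R^n$ modulo $n$. For $\al\in\mathcal T$ with $|\al|=j\ge n$, define the tube
\[
Q_\al=\{x:\ x_m\in\Lambda_{\al|m}\ \text{ for } j-n+2\le m\le j\}.
\]
The remaining coordinate $x_{j+1}$ is its \emph{axis}, and $j$ is its \emph{generation}. Taking products over the same range of $m$, put
\[
G_\al=\prod g_{\al|m}(x_m),\qquad X_\al=\prod\chi_{\al|m}(x_m).
\]
The tubes have three properties.

(a) \emph{Distinct tubes of the same generation are disjoint.} Indeed, the labels of $\al|j,\dots,\al|(j-4)$ determine $\al$, and $j-4\ge j-n+2$ because $n\ge6$.

(b) \emph{Tubes of generations $j$ and $j'\ge j+2$ are disjoint.} A point of the first has at most one coordinate greater than $R_j$, while a point of the second has at least two.

(c) \emph{On the intersection of tubes of generations $j$ and $j+1$, all coordinates lie in $(0,R_{j+1})$.} Indeed, the axis of each tube is a constrained coordinate of the other.

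In particular, every point lies in at most two tubes.

\medskip
\emph{Step 2: the potential.} Fix a smooth positive function $a$ on $\R$ that is constant on $[-1,1]$, equals a multiple of $s^{-2}$ for $|s|\ge2$, and satisfies $\int a^2=2$. For $|\al|=j\ge n$ and $s=x_{j+1}$, put
\begin{gather*}
k_\al=\sqrt{E_\al},\qquad a_\al(s)=R_{j+1}^{-1/2}a(s/R_{j+1}),\qquad c_\al=a_\al(0),\\
\mu_\al=-4k_\al a_\al'/a_\al,\qquad V_\al=X_\al\,\mu_\al\sin2k_\al s .
\end{gather*}
Then $V_\al$ is supported in $Q_\al\cap\{|s|\ge R_{j+1}\}$. There we have $|x|\le C|s|$, so $|V_\al|\le C/|x|$. By (a), (b) and (c), this support meets no other tube.

Let $\al\sim\be$ both have length at least $n$. Denote their axes by $s$ and $s'$, and the other $n-2$ coordinates by $x''$. By construction,
\[
G_\al=g_1(s')G''(x''),\qquad G_\be=g_2(s)G''(x'')
\]
with the same factor $G''$, where $g_1,g_2$ are among the $g_\gamma$. Let $X''$ be the corresponding common factor of $X_\al$ and $X_\be$, and set
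\[
U_{\al\be}=U_{\be\al}=\frac{4h_{\al\be}}{c_\al c_\be}\,g_2(s)\,g_1(s')\,X''(x'')\cos(k_\al s)\cos(k_\be s').
\]
It is supported in $Q_\al\cap Q_\be$, and so its support meets no third tube. On that support $a_\al=c_\al$ and $a_\be=c_\be$, by (c).

From now on $j=|\al|$, and we abbreviate $h=2^{-j}$, $R=R_j$, $\ell=\ell_j$. Constants may depend on $n$ but not on $\al$. We have
\begin{equation}\label{U}
\|U_{\al\be}\|_{L^\infty}\le ChR/\ell\le C2^{-4j/5}\le C/R .
\end{equation}
Let $V$ be the sum of all the $V_\al$ and of one $U_{\al\be}$ for each edge. The sum is locally finite and its terms have disjoint supports. Hence $V\in C^\infty$ and $|V|\le C\xx^{-1}$. On $Q_\al$ we have $V=V_\al+\sum_{\be\sim\al}U_{\al\be}$.

\medskip
\emph{Step 3: the modes.} Let $\W_\al$ be the expression $\W$ built from $a_\al$, $k_\al$ and the axis of $Q_\al$. Put
\[
\varphi_\al=\W_\al[G_\al,0],\qquad\varphi_\al^0=a_\al G_\al\cos k_\al s .
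\]
In this step $O(\cdot)$ refers to the $L^2$ norm. Then $\varphi_\al=\varphi^0_\al+O(R^{-1})$, and \eqref{two} gives
\begin{equation}\label{mode}
(-\Delta+V_\al-E_\al)\varphi_\al=O(\ell^{-2}).
\end{equation}

Let $j>n$ and $\be\sim\al$. In the notation of Step 2,
\[
U_{\al\be}\varphi_\al=F+F\cos2k_\al s,\qquad F=\frac{2h_{\al\be}}{c_\be}\,g_1(s')^2\,G_\be\cos k_\be s' .
\]
We construct a corrector in $Q_\be$ that converts this source into $h_{\al\be}\varphi_\be^0$. Put
\[
b(s')=\frac{h_{\al\be}}{2k_\be a_\be(s')}\int_{-\infty}^{s'}\big(2g_1^2-a_\be^2\big).
\]
The integrand has total integral zero. Together with the form of $a$ at infinity, this gives
\[
|b|\le ChR^{1/2}(1+|s'|/R)^{-1}.
\]
The same bound holds for $Rb'$ and $R^2b''$ off the support of $g_1$. On that support $\mu_\be=0$ and $|b''|\le ChR^{1/2}\ell^{-2}$. Since
\[
-\frac{2k_\be}{a_\be}(a_\be b)'=h_{\al\be}\Big(a_\be-\frac{2g_1^2}{c_\be}\Big),
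\]
formula \eqref{two} yields
\[
(-\Delta+V_\be-E_\be)\W_\be[0,bG_\be]=h_{\al\be}\varphi_\be^0-F+O(hR\ell^{-2}).
\]

The other term, $F\cos2k_\al s$, is the product of $\cos(k_\be s')\cos(2k_\al s)$ and an amplitude. This amplitude has norm at most $Ch(R/\ell)^{1/2}$ and varies on the scale $\ell$. Moreover $V_\be$ vanishes on its support. Hence
\[
(-\Delta+V_\be-E_\be)(F\cos2k_\al s)=4k_\al^2F\cos2k_\al s+O(hR^{1/2}\ell^{-3/2}).
\]
Define
\[
z_{\al\be}=\W_\be[0,bG_\be]-\frac{F\cos2k_\al s}{4k_\al^2}.
\]
It is supported in $Q_\be$. Since $hR\le1$ and $\ell\le R$, we have
\begin{equation}\label{corr}
\begin{gathered}
\|z_{\al\be}\|\le ChR,\\
(-\Delta+V_\be-E_\be)z_{\al\be}=h_{\al\be}\varphi^0_\be-U_{\al\be}\varphi_\al+O(\ell^{-2}).
\end{gathered}
\end{equation}

Put $\Phi_\al=\varphi_\al+\sum_{\be\sim\al}z_{\al\be}\in H^2$ for $|\al|>n$, and $\Phi_\al=0$ otherwise. For $|\al|>n$ we have $\Phi_\al=\varphi_\al^0+O(hR)$.

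Now add \eqref{mode} and \eqref{corr}. To obtain $(H-E_\al)\Phi_\al$ we must still account for the terms $(E_\be-E_\al)z_{\al\be}$ and $U_{\be\gamma}z_{\al\be}$ with $\gamma\sim\be$. They are $O(h^2R)$ and $O(h^2R^2/\ell)$ respectively, by Lemma \ref{tree} and \eqref{U}. Replacing $\varphi_\be^0$ by $\Phi_\be$ costs another $O(h^2R)$. Hence, for $j>n+1$,
\begin{equation}\label{res}
\Big\|H\Phi_\al-E_\al\Phi_\al-\sum_{\be\sim\al}h_{\al\be}\Phi_\be\Big\|\le C\Big(\frac1{\ell^2}+\frac{h^2R^2}{\ell}\Big)\le C2^{-21j/20}.
\end{equation}
There are at most $2^j$ words of length $j$, so these errors are summable over $\mathcal T$.

\medskip
\emph{Step 4: the wave operator.} Define $J,J_0:L^2(1,2)\to L^2(\R^n)$ by $Je_\al=\Phi_\al$ and $J_0e_\al=\varphi_\al^0$ for $|\al|>n$, and by zero on the other basis vectors. Each $\Phi_\al$ is supported in $Q_\al$ and the tubes of its neighbours, so every point lies in at most eight of these supports. Thus $J$ and $J_0$ are bounded. The difference $J-J_0$ is compact because $\|\Phi_\al-\varphi_\al^0\|\to0$ as $|\al|\to\infty$.

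We have $\|\varphi^0_\al\|^2=1+O(R^{-10})$. For $\al'\ne\al$, the product $\langle\varphi_\al^0,\varphi_{\al'}^0\rangle$ vanishes unless the two generations are adjacent. In that case it factorizes into one-dimensional integrals. One of them is $c_\al\int g_\gamma(s)\cos(k_\al s)\,ds=O(R^{-10})$ for some $\gamma$, and the others are bounded. So $J_0^*J_0-1$ is Hilbert--Schmidt, and $J^*J-1$ is compact.

By \eqref{res} and Lemma \ref{tree}, $\sum_\al\|(HJ-JA)e_\al\|<\infty$. Hence $HJ-JA$ is of trace class. Pearson's theorem \cite[Theorem XI.7]{RS} states that, for self-adjoint $H,A$ and bounded $J$ with this property, the limit
\[
\Omega\xi=\lim_{t\to+\infty}e^{itH}Je^{-itA}\xi
\]
exists for every $\xi$ in the absolutely continuous subspace of $A$. Here that subspace is all of $L^2(1,2)$. The operator $\Omega$ intertwines $A$ with $H$. It is an isometry, because $J^*J-1$ is compact and $e^{-itA}\xi\rightharpoonup0$.

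Let $f=\Omega e_\emptyset$. Then $\|f\|=1$, $f\in\Hac$ has spectral support in $[1,2]$, and
\[
\|u(t)-Je^{-itA}e_\emptyset\|\to0\qquad\text{as }t\to+\infty .
\]

\medskip
\emph{Step 5: slow propagation.} Let $Ne_\al=2^{|\al|}e_\al$. By Lemma \ref{tree} the commutator $[N,A]$ is bounded, so $\|Ne^{-itA}e_\emptyset\|\le Ct$ for $t\ge1$. The component of $e^{-itA}e_\emptyset$ on the words with $2^{|\al|}>Lt$ therefore has norm at most $C/L$.

For the other words $R_{|\al|}\le(Lt)^{3/4}$. The decay of $a_\al$ and $b$ gives $\|\one_{|x|>\rho}\Phi_\al\|^2\le CR_{|\al|}/\rho$, which is at most $CL^{-1/4}$ for $\rho=Lt^{3/4}$. Since the supports have bounded overlap, \eqref{slow} follows. Lemma \ref{red} then gives \eqref{fail}.

Finally, fix $L>1$ and let $R\to\infty$. By \eqref{slow}, $\|\one_{|x|>R/2}u(t)\|\to0$ uniformly for $R\le t\le LR$. Since $u$ is bounded in $H^2$, also $\|\one_{|x|>R}\nabla u(t)\|\to0$ uniformly. But $\|\nabla u(t)\|^2\to\langle f,Hf\rangle\ge1$. Hence $\liminf K_f(R)/R\ge L-1$ for every $L$.
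\end{proof}

\section{Proof of Theorem \ref{flux}}\label{s3}

We begin with some standard consequences of Plancherel's theorem in time. Let $f\in\Hac$ and $g\in L^2$. The function $t\mapsto\langle g,u(t)\rangle$ is the Fourier transform of the density $\rho_g$ of the joint spectral measure of $g$ and $f$. Therefore
\begin{equation}\label{planch}
\int_\R|\langle g,u(t)\rangle|^2dt=2\pi\int|\rho_g|^2d\la\le2\pi\langle g,m_f(H)g\rangle .
\end{equation}
Replacing $f$ by $F(H)f$ multiplies $\rho_g$ by $F$. Summing \eqref{planch} over an orthonormal basis of $L^2(B_R)$, we obtain
\begin{equation}\label{trace}
N_f(R):=\int_\R\int_{B_R}|u|^2\,dx\,dt\le2\pi\Tr\big(\one_{B_R}m_f(H)\one_{B_R}\big).
\end{equation}
The trace is finite if $m_f$ is bounded and compactly supported, because the heat kernel of $H$ is bounded.

\begin{proof}[Proof of Theorem \ref{flux}]
Let $v=H^{1/2}u$, and let $m_f$ be supported in $[\la_0,\la_1]\subset(0,\infty)$. For $0\le\theta\in C_0^\infty(\R^n)$, Plancherel's theorem gives
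\[
\la_0\iint\theta|u|^2\le\iint\theta|v|^2=\int_\R\langle\theta u,Hu\rangle\,dt\le\la_1\iint\theta|u|^2 .
\]
Integrating by parts in $x$, we get for every real $\theta\in C_0^\infty$
\begin{equation}\label{energy}
\iint\theta|v|^2=\iint\Big(\theta|\nabla u|^2+\theta V|u|^2-\tfrac12(\Delta\theta)|u|^2\Big).
\end{equation}
In particular $K_f(R)<\infty$.

Fix $\sigma<1$ such that $\phi$ is supported in $[0,\sigma]$. Take $\theta=\eta(x/R)^2$, where $\eta\in C_0^\infty(B_1)$ equals $1$ on $B_\sigma$. Write the last term of \eqref{energy} as $\re\iint\bar u\,\nabla\theta\cdot\nabla u$, and use that $V\le\la_0/2$ outside a fixed ball. The Cauchy--Schwarz inequality then gives
\[
N_f(\sigma R)\le C\big(1+K_f(R)\big),\qquad R\ge1 .
\]
Consequently, if $W$ is bounded and tends to zero, then
\begin{equation}\label{negl}
\int_\R\int_{B_{\sigma R}}|W|\big(|u|^2+|v|^2\big)\,dx\,dt=o\big(R+K_f(R)\big).
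\end{equation}
We write $\approx$ for equality up to an error of this size. The functions $\Delta\phi_R$, $\dv(\phi_R\omega)$ and $1-|\omega|^2$ are bounded by $C\xx^{-1}$, uniformly in $R\ge1$. So \eqref{energy} and \eqref{negl} give
\begin{equation}\label{equi}
\iint\phi_R|\nabla u|^2\approx\iint\phi_R|v|^2\approx\iint\phi_R|\omega|^2|v|^2 .
\end{equation}

Now let $\Psi_R(x)=R\int_{\xx/R}^\infty\phi$, so that $\nabla\Psi_R=-\phi_R\omega$. We polarize \eqref{mass} and use the relation $\im(\bar u\nabla v)=\im(\bar v\nabla u)-\nabla\im(\bar vu)$. This gives
\[
\frac d{dt}\re\langle v,\Psi_Ru\rangle=-2\int\phi_R\,\omega\cdot\im(\bar v\nabla u)-\int\dv(\phi_R\omega)\im(\bar vu).
\]
Since $f\in\Hac$, we have $\langle v,\Psi_Ru\rangle\to0$ as $t\to\pm\infty$. Integrate over $t>0$ and over $t<0$, and subtract. By \eqref{negl} and dominated convergence,
\begin{equation}\label{cross}
\iint\sgn(t)\,\phi_R\,\omega\cdot\im(\bar v\nabla u)\approx\re\langle H^{1/2}f,\Psi_Rf\rangle\approx R\,\E(f)\int_0^1\phi .
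\end{equation}
The theorem follows from \eqref{equi}, \eqref{cross} and the identity
\[
|\nabla u-i\sgn(t)\omega v|^2=|\nabla u|^2+|\omega|^2|v|^2-2\sgn(t)\,\omega\cdot\im(\bar v\nabla u).\qedhere
\]
\end{proof}

\section{Applications}\label{s4}

The following lemma reduces general data to data with bounded spectral density.

\begin{lem}\label{ac}
Let $V$ be bounded and $f\in L^2$. If $K_f(R)<\infty$ for every $R$, then $f\in\Hac$, and $K_{\one_S(H)f}\le K_f$ for every Borel set $S$.
\end{lem}

\begin{proof}
For every vector field $g\in C_0^\infty$, the function $\langle\dv g,u(t)\rangle$ is in $L^2(dt)$. So the joint spectral measure of $\dv g$ and $f$ is absolutely continuous. Such divergences are dense in $L^2$, and hence $f\in\Hac$.

Let $(g_l)$ be an orthonormal basis of $L^2(B_R;\mathbf C^n)$ consisting of test fields. Then
\[
K_{\one_S(H)f}(R)=2\pi\sum_l\int_S|\rho_{\dv g_l}|^2\,d\la\le K_f(R).\qedhere
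\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
Since $K_f$ is nondecreasing, we may assume that $K_f(R)<\infty$ for all $R$. Then $f\in\Hac$.

Let $V\to0$, and put $f_l=\one_{S_l}(H)f$ with $S_l=\{\la\in[1/l,l]:m_f(\la)\le l\}$. Each $f_l$ is regular. Apply Theorem \ref{flux} to it, with $0\le\phi\le1$ and $\int\phi$ close to $1$. Together with Lemma \ref{ac}, this gives
\[
\liminf_{R\to\infty}\frac{K_f(R)}R\ge\liminf_{R\to\infty}\frac{K_{f_l}(R)}R\ge\E(f_l).
\]
As $l\to\infty$ we have $\E(f_l)\uparrow\E(f)$. Since $f\in\Hac$, this limit is positive unless $f=0$. This proves \eqref{lower}.

Now let $V$ be merely bounded and $f\ne0$. By Lemma \ref{ac} we may assume that $m_f$ is bounded and compactly supported. We count states, as in Guarneri's argument \cite{G}. The Neumann Laplacian of $B_R$ has at most $C(1+R\tau)^n$ eigenvalues below $\tau^2$. Expand $u(t)$ in its eigenfunctions, and apply \eqref{planch} to those with eigenvalue below $\tau^2$. We obtain
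\[
N_f(R)\le C(1+R\tau)^n+\tau^{-2}K_f(R).
\]
Take $\tau=R^{-\frac{n-1}{n+1}}$ and put $\vartheta=R^{-\frac2{n+1}}K_f(R)$. Then $N_f(R)K_f(R)\le CR^2\vartheta(1+\vartheta)$ for $R\ge1$.

On the other hand, integrate \eqref{mass} with $\psi=(R-|x|)_+$ over $t>0$ and over $t<0$. Since $u(t)\to0$ locally, this gives
\[
\int(R-|x|)_+|f|^2\,dx\le\big(N_f(R)K_f(R)\big)^{1/2}.
\]
Dividing by $R$, we find $\|f\|^4\le C\liminf\vartheta(1+\vartheta)$, which proves \eqref{univ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{radial}]
We compare the spectral density of $f$ with the density of states. This idea is taken from the theory of Christoffel functions; see \cite{S}.

Let $Y$ run over an orthonormal basis of spherical harmonics; for $n=1$ these are the even and the odd function. The restriction $H_Y$ of $H$ to the functions $F(|x|)Y(x/|x|)$ is a half-line operator $-\partial_r^2+c_Yr^{-2}+V(r)$. Its heat kernel at time $\tau$ and at the point $(r,r)$ tends to $(4\pi\tau)^{-1/2}$ as $r\to\infty$. This follows from the explicit kernel for $V=0$ and Duhamel's formula. By the continuity theorem for Laplace transforms,
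\[
\lim_{R\to\infty}\frac{2\pi}R\Tr\big(\one_{B_R}m(H_Y)\one_{B_R}\big)=\int_0^\infty m(\la)\,\la^{-1/2}\,d\la,\qquad m\in C_c(\R).
\]

Let $f$ be regular and lie in one such sector, with $m_f$ upper semicontinuous. Let $v=H^{1/2}u$. Apply \eqref{trace} within the sector to $H^{1/2}f$, and approximate its density $\la m_f$ from above by continuous functions. We get
\begin{equation}\label{upper}
\limsup_{R\to\infty}\frac1R\int_\R\int_{B_R}|v|^2\,dx\,dt\le\E(f).
\end{equation}
Thus $N_f(R)=O(R)$, and $K_f(R)=O(R)$ by \eqref{energy}.

Apply Theorem \ref{flux} with $0\le\phi\le1$, $\phi=1$ on $[0,\frac12]$, and $\int\phi$ close to $1$. By \eqref{equi} and \eqref{upper}, the left side of that identity is at most $\E(f)+o(1)$. It follows that the limit in \eqref{upper} exists and equals $\E(f)$, and that
\begin{equation}\label{rad}
\lim_{R\to\infty}\frac1R\int_\R\int_{B_R}\big|\nabla u-i\sgn(t)\,\omega v\big|^2\,dx\,dt=0 .
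\end{equation}
These two facts give \eqref{AH}. Both \eqref{AH} and \eqref{rad} extend to finite sums of such data from distinct sectors, the former by orthogonality. By Lusin's theorem these sums are dense in $H^1\cap\Hac$ for the $H^1$ norm, and hence dense in $\Hac$.

By continuity in $H^1$, it suffices to prove \eqref{cesaro} for these sums. Formula \eqref{mass}, applied to $\min(1,|x|/LT)$, gives
\[
\sup_{|t|\le T}\|\one_{|x|>LT}\,u(t)\|^2\le C/L+o(1)\qquad\text{as }T\to\infty .
\]
Use \eqref{rad} with $R=LT$, and let first $T\to\infty$ and then $L\to\infty$. We find
\[
\frac1T\int_{-T}^T\Big|M_\psi(t)-\sgn(t)\re\langle u,(\omega\cdot\nabla\psi)\,v\rangle\Big|\,dt\to0 .
\]
Finally, $\omega\cdot\nabla\psi\to\psi'(\infty)$ at infinity and $u(t)\to0$ locally. So the scalar product tends to $\psi'(\infty)\E(f)$ as $t\to\pm\infty$, and \eqref{cesaro} follows.
\end{proof}

\end{document}
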